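\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dfk}{\mathfrak{d}}
\newcommand{\mfk}{\mathfrak{m}}
\newcommand{\nfk}{\mathfrak{n}}
\newcommand{\pfk}{\mathfrak{p}}
\newcommand{\qfk}{\mathfrak{q}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

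\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Sturm-type bound]{A short proof of the Sturm-type bound for harmonic cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sturm-type bound of Armana and Wei for harmonic cochains of level $\nfk$ over $\FF_q(\theta)$. It makes no use of the quotient graph of the Bruhat-Tits tree. Instead, we take one line in the support of a nonzero cochain and move its two ends apart by an element of $\Gamma_0(\nfk)$. The same argument gives their bounds for cuspidal cochains, and extends their bound $\deg\nfk-2$ on the new subspace to all levels with at most one repeated prime factor.
\end{abstract}

\maketitle

\section*{Introduction}

A nonzero classical modular form cannot vanish to high order at infinity.

\begin{thm}[Sturm \cite{S}]
A modular form of weight $k$ for $\Gamma_0(N)$ is zero if its Fourier coefficients of index at most $[\SL_2(\ZZ):\Gamma_0(N)]\cdot k/12$ vanish.
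\end{thm}

Armana and Wei \cite{A-W} established an analogue of this theorem for harmonic cochains over a rational function field. Our purpose is to prove their result, with the same bound, by a simpler method. Their bound for Drinfeld modular forms in equal characteristic is an independent statement, proved along classical lines, and is not considered here.

\subsection{Mixed characteristic setting}

Let $A=\FF_q[\theta]$ and let $A_+$ be its subset of monic polynomials. For $\nfk\in A_+$, write $\Hcal(\nfk)$ for the space of complex harmonic cochains on the Bruhat-Tits tree that are invariant under $\Gamma_0(\nfk)$. The Fourier coefficients of $f\in\Hcal(\nfk)$ are denoted by $c_0(f)$ and $c_\mfk(f)$, $\mfk\in A_+$. The main theorem involves an integer $\tau(\nfk)\geq0$, recalled in Definition~\ref{defn: tau}.

\begin{thm}[{\cite[Theorem 0.2]{A-W}}]\label{thm: main}
Let $\nfk\in A_+$ and $f\in\Hcal(\nfk)$. If $c_\mfk(f)=0$ for every $\mfk\in A_+$ with
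$$\deg\mfk\leq\deg\nfk-1+2\tau(\nfk),$$
then $f=0$.
\end{thm}

The idea is as follows. If $f\neq0$, harmonicity gives a line of the tree along which $f$ never vanishes. When the first Fourier coefficients are zero, the ends $\alpha,\beta$ of any such line are close to each other. By invariance, so are $\gamma\alpha$ and $\gamma\beta$ for every $\gamma=\smat abcd\in\Gamma_0(\nfk)$. But
$$|\gamma\alpha-\gamma\beta|=\frac{|\alpha-\beta|}{|c\alpha+d|\,|c\beta+d|},$$
and we can make the denominator small by choosing a shortest basis in a lattice of rank two.

\subsubsection{Cuspidal harmonic cochains}

The quantity that the argument actually produces is an integer $\lambda(\nfk)$, see Definition~\ref{defn: lambda}. It is at most $2\tau(\nfk)+1$, it is at most the integer $\ell(\nfk)$ of \cite{A-W}, and it is zero when $\nfk$ is $1$ or a prime power. Let $\nfk^\flat$ be the product of the monic primes whose square divides $\nfk$.

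\begin{thm}\label{thm: cusp}
Let $\nfk\in A_+$ and let $f\in\Hcal(\nfk)$ be cuspidal. Each of the following conditions implies $f=0$:
\begin{enumerate}
\item $c_\mfk(f)=0$ for every $\mfk\in A_+$ with $\deg\mfk\leq\deg\nfk-2+\lambda(\nfk)$;
\item $f$ is new and $c_\mfk(f)=0$ for every $\mfk\in A_+$ with $\deg\mfk\leq\deg\nfk-2+\lambda(\nfk^\flat)$.
\end{enumerate}
\end{thm}

This contains the four cases of \cite[Theorem 0.4]{A-W}, which are treated separately there. Part (1) gives the general bound $\deg\nfk-2+\ell(\nfk)$, and the bound $\deg\nfk-2$ for prime powers. Part (2) gives $\deg\nfk-2$ for new cochains whenever $\nfk$ has at most one repeated prime factor. This includes the square-free levels and the levels $\pfk^2\qfk$ with $\deg\qfk=1$ considered in \cite{A-W}.

\subsubsection{Review of previous work}

As explained in \cite{A-W}, the earlier bounds are those of Tan and Rockmore \cite{T-R} for Hecke eigenforms and of Gekeler \cite{Gek1} for levels of degree $3$. The only previous proof of Theorem~\ref{thm: main} that we know is the original one. It starts from Weil's decomposition of $\GL_2(K_\infty)$ and the resulting description of the quotient graph. Following Gekeler and Nonnengardt \cite{G-N}, it shows that a cochain is determined by its values on one $\GL_2(A)$-orbit of edges. These edges are then twisted by the Atkin-Lehner involution $W_\nfk$ and put in triangular form by explicit matrix factorizations.

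None of these steps is needed below, and the only reduction theory we use is Lemma~\ref{lem: basis}. We do keep two short arguments of Armana and Wei, and we prove both in full. One is the pigeonhole argument through which $\tau(\nfk)$ enters (Lemma~\ref{lem: tau}, from \cite[Corollary 4.7]{A-W}). The other is the relation that removes $c_0(f)$ (Section~\ref{subsec: noncusp}, from \cite[Lemma 4.11]{A-W}).

Our tools are classical. Lemma~\ref{lem: basis} is a version of Gauss's reduction of indefinite binary quadratic forms, whose analogue over $\FF_q[\theta]$ goes back to Artin \cite{Ar}. The link between the values of such a form and the height of a geodesic is familiar from Markoff theory, see Series \cite{Se}. For geodesics and Diophantine approximation on the Bruhat-Tits tree, see Paulin \cite{Pau}. Our contribution is to apply these ideas to a line in the support of a harmonic cochain.

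\subsection{Content}

Section~\ref{sec: pre} fixes notation. Section~\ref{sec: lattice} proves an elementary approximation result, and Section~\ref{sec: har} gives two lemmas on harmonic cochains. Theorems~\ref{thm: cusp}\,(1) and~\ref{thm: main} are deduced in Section~\ref{sec: bound}. Section~\ref{sec: new}, which the main theorem does not need, proves Theorem~\ref{thm: cusp}\,(2).

\section{Preliminaries}\label{sec: pre}

\subsection{Notations}

Put $\pi_\infty=\theta^{-1}$, $K_\infty=\FF_q(\!(\pi_\infty)\!)$ and $O_\infty=\FF_q[\![\pi_\infty]\!]$. The absolute value of $K_\infty$ satisfies $|a|=q^{\deg a}$ for $a\in A$, where $\deg0=-\infty$. For $\nfk\in A_+$, we write $t(\nfk)$ for the number of distinct monic primes dividing $\nfk$, and $\Gamma_0(\nfk)$ for the group of matrices in $\GL_2(A)$ whose lower left entry is divisible by $\nfk$.

\subsection{Bruhat-Tits tree}

The oriented edges of the tree $\sT$ of $\PGL_2(K_\infty)$ are the cosets in $\GL_2(K_\infty)/K_\infty^\times\Ical_\infty$, where $\Ical_\infty$ consists of the matrices in $\GL_2(O_\infty)$ that are upper triangular modulo $\pi_\infty$. Right multiplication by $\smat01{\pi_\infty}0$ sends an edge $e$ to its opposite $\bar e$. For $r\in\ZZ$ and $u\in K_\infty$, let $e(r,u)$ be the edge represented by $\smat yu01$, where $y$ is any element with $|y|=q^{-r}$.

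We use the standard picture of $\sT$ as a tree of discs (cf.\ \cite[II.1]{Serre}, \cite[Section 1]{Gek2}). The vertices are the discs $D(r,u)=u+\pi_\infty^rO_\infty$, of radius $q^{-r}$. The edge $e(r,u)$ goes from $D(r,u)$ to $D(r-1,u)$, and up to orientation every edge has this form.

The ends of $\sT$ are the points of $\PP^1(K_\infty)$: an increasing chain of discs tends to $\infty$, and a decreasing chain tends to its common point. A matrix $g=\smat abcd\in\GL_2(K_\infty)$ acts on the ends by $z\mapsto(az+b)/(cz+d)$. Hence, if none of $\alpha,\beta,g\alpha,g\beta$ is $\infty$,
\begin{equation}\label{eq: mobius}
|g\alpha-g\beta|=\frac{|\det g|\,|\alpha-\beta|}{|c\alpha+d|\,|c\beta+d|}.
\end{equation}
A \emph{line} is a doubly infinite path without backtracking. It has two distinct ends.

\section{Lattices and approximation}\label{sec: lattice}

\subsection{The arithmetic quantities}

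Fix $\nfk\in A_+$. Given coprime $c,d\in A$, call a nonzero pair $(x,y)\in A^2$ \emph{admissible for $(c,d)$} if $cx+dy$ is prime to $\nfk$. Put
$$h(x,y):=2\max(\deg x,\deg y)+
\begin{cases}1&\text{if }\deg x=\deg y,\\0&\text{otherwise.}\end{cases}$$

\begin{defn}\label{defn: lambda}
Let $\lambda(\nfk)$ be the least integer such that every coprime pair $(c,d)$ has an admissible pair $(x,y)$ with $h(x,y)\leq\lambda(\nfk)$. It exists by Lemma~\ref{lem: tau}.
\end{defn}

\begin{defn}[{\cite[Definition 4.6]{A-W}}]\label{defn: tau}
For $m\geq0$, let $t(c,d;m)$ be the largest size of a set of pairwise coprime elements of $\{cx+dy\mid\deg x,\deg y\leq m\}$. Let $t(m,n)$ be the minimum of $t(c,d;m)$ over all coprime $c,d$ with $m+1<\max(\deg c,\deg d)<n$, or $+\infty$ if there are none. Then $\tau(\nfk)$ is the least $m\geq0$ such that $t(\nfk)<t(m,\deg\nfk)$.
\end{defn}

\begin{lem}\label{lem: tau}
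We have $\lambda(\nfk)\leq2\tau(\nfk)+1$. If $t(\nfk)\leq1$, then $\lambda(\nfk)=0$.
\end{lem}

\begin{proof}
Let $c,d$ be coprime. If $t(\nfk)\leq1$, then $(1,0)$ or $(0,1)$ is admissible. Otherwise, put $m=\tau(\nfk)$; we need an admissible pair with $\deg x,\deg y\leq m$. Replace $c,d$ by their remainders modulo $\nfk$ and divide these by their gcd, which is prime to $\nfk$. The admissible pairs are unchanged, and now $\deg c,\deg d<\deg\nfk$.

If $\deg c,\deg d\leq m+1$, then $cx+dy=1$ has a solution with $\deg x,\deg y\leq m$. If not, Definition~\ref{defn: tau} provides more than $t(\nfk)$ pairwise coprime elements $cx+dy$ with $\deg x,\deg y\leq m$. A prime factor of $\nfk$ divides at most one of them, so one of them is prime to $\nfk$.
\end{proof}

\begin{rem}
The integer $\ell(\nfk)$ of \cite[Definition 4.2]{A-W} is obtained from Definition~\ref{defn: lambda} on replacing ``$\deg x=\deg y$'' by ``$\deg x\leq\deg y$'' in the formula for $h$. Thus $\lambda(\nfk)\leq\ell(\nfk)$. (The maximum defining $\ell(\nfk)$ is indexed there by cusps $[c:d]$. We take it over all representatives $(c,d)$, as the proof of \cite[Proposition 4.5]{A-W} requires.)
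\end{rem}

\subsection{Small values of a product of two linear forms}

\begin{lem}\label{lem: basis}
Let $L$ be the $A$-span of a $K_\infty$-basis of $K_\infty^2$. Then $L$ has an $A$-basis $v=(v_1,v_2)$, $w=(w_1,w_2)$ with $|v_1|<|w_1|$ and $|w_2|<|v_2|$.
\end{lem}

\begin{proof}
Bounded subsets of $L$ are finite, so some basis minimizes $|v_1|+|v_2|+|w_1|+|w_2|$. Suppose that $|v_i|\leq|w_i|$ for both $i$, and take the largest $k\geq0$ such that $|\theta^kv_i|\leq|w_i|$ for both $i$. Then $|\theta^kv_j|=|w_j|\neq0$ for some $j$. For a suitable $\varepsilon\in\FF_q^\times$, replacing $w$ by $w-\varepsilon\theta^kv$ decreases $|w_j|$ and does not increase the absolute value of the other coordinate. This contradicts minimality. By symmetry, we cannot have $|w_i|\leq|v_i|$ for both $i$ either. The lemma follows, after exchanging $v$ and $w$ if necessary.
\end{proof}

\begin{prop}\label{prop: approx}
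Let $\nfk\in A_+$ and let $\alpha,\beta\in K_\infty$ be distinct. There are coprime $c,d\in A$, with $d$ prime to $\nfk$, such that
$$|c\alpha+d|\,|c\beta+d|<q^{\lambda(\nfk)}\,|\alpha-\beta|.$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem: basis} to $L=\{(c\alpha+d,\,c\beta+d)\mid c,d\in A\}$, and let $(c_v,d_v)$ and $(c_w,d_w)$ be the pairs giving $v$ and $w$. They form a basis of $A^2$. Hence $d_v,d_w$ are coprime, and
$$|\alpha-\beta|=|v_1w_2-v_2w_1|=|v_2w_1|.$$
Choose $(x,y)$ admissible for $(d_v,d_w)$ with $h(x,y)\leq\lambda(\nfk)$. The pair $(c,d):=x(c_v,d_v)+y(c_w,d_w)$ is nonzero, and $d$ is prime to $\nfk$. With $\delta=\max(\deg x,\deg y)$, we have
$$|c\alpha+d|=|xv_1+yw_1|\leq q^\delta|w_1|,\qquad
|c\beta+d|=|xv_2+yw_2|\leq q^\delta|v_2|.$$
The first inequality is strict if $\deg y<\delta$, and the second is strict if $\deg x<\delta$. So in every case the product is less than $q^{h(x,y)}|\alpha-\beta|$. Finally, divide $c$ and $d$ by their gcd, which does not increase the product.
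\end{proof}

\section{Harmonic cochains and Fourier expansion}\label{sec: har}

\subsection{Harmonic cochains}

\begin{defn}
A \emph{harmonic cochain} is a complex function $f$ on the oriented edges of $\sT$ such that $f(\bar e)=-f(e)$ for all $e$, and whose values on the edges leaving any vertex sum to zero. It belongs to $\Hcal(\nfk)$ if $f(\gamma e)=f(e)$ for all $\gamma\in\Gamma_0(\nfk)$ and all $e$. It is then called \emph{cuspidal} if it vanishes outside finitely many $\Gamma_0(\nfk)$-orbits.
\end{defn}

We say that a line \emph{lies in the support of $f$} if $f$ is nonzero on each of its edges. We say that $f$ \emph{vanishes to depth $R$} if $f(e(r,u))=0$ for all $r\leq R$ and $u\in K_\infty$.

\begin{lem}\label{lem: line}
Let $f$ be a nonzero harmonic cochain.
\begin{enumerate}
\item Some line lies in the support of $f$.
\item If $f$ vanishes to depth $R$, then the ends $\alpha,\beta$ of every such line belong to $K_\infty$ and satisfy $|\alpha-\beta|\leq q^{-R}$.
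\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f$ is nonzero on one edge leaving a vertex, it is nonzero on a second one. So an edge with $f(e)\neq0$ can be prolonged indefinitely in both directions.

(2) Up to orientation, the line consists of edges $e(r,u)$ with $r>R$. The two discs joined by such an edge lie in the same disc of radius $q^{-R}$. Since the line is connected, a single disc of radius $q^{-R}$ contains all its vertices, and hence both its ends.
\end{proof}

\subsection{Fourier expansion}

Let $p$ be the characteristic of $\FF_q$, and put
$$\psi\Big(\sum_na_n\pi_\infty^n\Big):=\exp\big(2\pi\sqrt{-1}\,\operatorname{Tr}_{\FF_q/\FF_p}(a_1)/p\big).$$
The characters of $K_\infty/A$ are the functions $u\mapsto\psi(mu)$ with $m\in A$. Those trivial on $\pi_\infty^rO_\infty$ are the ones with $\deg m\leq r-2$. For $f\in\Hcal(\nfk)$, the value $f(e(r,u))$ depends only on $r$ and on $u$ modulo $A+\pi_\infty^rO_\infty$, so there is a unique expansion
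$$f(e(r,u))=\sum_{m\in A,\ \deg m\leq r-2}f^*(r,m)\,\psi(mu).$$
As in \cite{A-W}, we set $c_0(f):=f^*(2,0)$ and $c_\mfk(f):=|\mfk|\,f^*(\deg\mfk+2,\mfk)$ for $\mfk\in A_+$. We need only the following standard fact (cf.\ \cite[Section 2]{Gek2}).

\begin{lem}\label{lem: fourier}
Let $f\in\Hcal(\nfk)$ and $R\in\ZZ$. If $c_\mfk(f)=0$ for every $\mfk\in A_+$ with $\deg\mfk\leq R-2$, then
$$f(e(r,u))=q^{2-r}c_0(f)\qquad\text{for all } r\leq R \text{ and } u\in K_\infty.$$
\end{lem}

\begin{proof}
Harmonicity at $D(r,u)$ reads $f(e(r,u))=\sum_{\varepsilon\in\FF_q}f(e(r+1,u+\varepsilon\pi_\infty^r))$. It gives $f^*(r,m)=qf^*(r+1,m)$ for $\deg m\leq r-2$. Invariance under $\smat\varepsilon001$ gives $f^*(r,\varepsilon m)=f^*(r,m)$ for $\varepsilon\in\FF_q^\times$. Therefore $f^*(r,0)=q^{2-r}c_0(f)$, and $f^*(r,\varepsilon\mfk)=q^{2-r}c_\mfk(f)$ for $\mfk\in A_+$ with $\deg\mfk\leq r-2$.
\end{proof}

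\section{Sturm-type bound for harmonic cochains}\label{sec: bound}

\begin{prop}\label{prop: depth}
If $f\in\Hcal(\nfk)$ vanishes to depth $R=\deg\nfk+\lambda(\nfk)$, then $f=0$.
\end{prop}

\begin{proof}
Suppose $f\neq0$. By Lemma~\ref{lem: line}, its support contains a line $\Lambda$ with ends $\alpha,\beta\in K_\infty$. Proposition~\ref{prop: approx}, applied to the points $\nfk\alpha$ and $\nfk\beta$, gives $c,d\in A$ with $\gcd(c\nfk,d)=1$ and
\begin{equation}\label{eq: small}
|c\nfk\alpha+d|\,|c\nfk\beta+d|<q^R\,|\alpha-\beta|.
\end{equation}
Choose $\gamma\in\Gamma_0(\nfk)$ with bottom row $(c\nfk,d)$. The line $\gamma\Lambda$ also lies in the support of $f$, so $\gamma\alpha,\gamma\beta\in K_\infty$ and $|\gamma\alpha-\gamma\beta|\leq q^{-R}$ by Lemma~\ref{lem: line}. But \eqref{eq: mobius} and \eqref{eq: small} give $|\gamma\alpha-\gamma\beta|>q^{-R}$.
\end{proof}

It remains only to dispose of the constant coefficient.

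\subsection{The cuspidal case}\label{subsec: cusp}

For any $f\in\Hcal(\nfk)$, Lemma~\ref{lem: fourier} with $R=1$ shows that $f(e(r,0))=q^{2-r}c_0(f)$ for all $r\leq1$. A cuspidal $f$ is bounded, and therefore has $c_0(f)=0$.

\begin{proof}[Proof of Theorem~\ref{thm: cusp}\,(1)]
By Lemma~\ref{lem: fourier}, $f$ vanishes to depth $\deg\nfk+\lambda(\nfk)$. Apply Proposition~\ref{prop: depth}.
\end{proof}

\subsection{The non-cuspidal case}\label{subsec: noncusp}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $N=\deg\nfk$ and $R=N+1+2\tau(\nfk)$. By Lemma~\ref{lem: fourier}, $f(e(r,u))=q^{2-r}c_0(f)$ for $r\leq R$. The identity
$$
\begin{pmatrix}1&0\\\nfk&1\end{pmatrix}
\begin{pmatrix}\pi_\infty/\nfk&-1/\nfk\\0&1\end{pmatrix}
=
\begin{pmatrix}-1/\nfk&1/\nfk\\0&1\end{pmatrix}
\begin{pmatrix}0&1\\\pi_\infty&0\end{pmatrix}
$$
shows that $e(N+1,-1/\nfk)$ is $\Gamma_0(\nfk)$-equivalent to the opposite of $e(N,1/\nfk)$. As $N+1\leq R$, we get $q^{1-N}c_0(f)=-q^{2-N}c_0(f)$, so $c_0(f)=0$. Thus $f$ vanishes to depth $R$. Since $R\geq N+\lambda(\nfk)$ by Lemma~\ref{lem: tau}, Proposition~\ref{prop: depth} gives $f=0$.
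\end{proof}

\section{Application to the new subspace}\label{sec: new}

A cuspidal $f\in\Hcal(\nfk)$ is \emph{new} if it is orthogonal, for the Petersson product, to the images of the cuspidal cochains of all lower levels $\mfk\mid\nfk$ under the degeneracy maps. We use a single property of such an $f$, the Atkin-Lehner relation. Let $\dfk\in A_+$ be a square-free divisor of $\nfk$ that is prime to $\nfk/\dfk$. Let $W$ be any matrix over $A$ of determinant $\dfk$, with diagonal entries divisible by $\dfk$ and lower left entry divisible by $\nfk$. Then for every edge $e$,
\begin{equation}\label{eq: AL}
f(We)=(-1)^{t(\dfk)}\sum_{s\in A,\ \deg s<\deg\dfk}f\left(\begin{pmatrix}1&s\\0&\dfk\end{pmatrix}e\right).
\end{equation}
This standard relation goes back to \cite{A-L}, and it is also the input quoted in \cite[Section 5.2]{A-W}. For prime $\dfk$ it says that the trace of the new cochain $e\mapsto f(We)$ to level $\nfk/\dfk$ is zero, and the general case follows by multiplicativity.

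\begin{proof}[Proof of Theorem~\ref{thm: cusp}\,(2)]
By Section~\ref{subsec: cusp} and Lemma~\ref{lem: fourier}, $f$ vanishes to depth $R=\deg\nfk+\lambda(\nfk^\flat)$. Suppose $f\neq0$, and take a line $\Lambda$ in its support, with ends $\alpha,\beta\in K_\infty$. Proposition~\ref{prop: approx}, applied to the modulus $\nfk^\flat$ and the points $\nfk\alpha,\nfk\beta$, gives coprime $c,d$ satisfying \eqref{eq: small}, with $d$ prime to $\nfk^\flat$.

Put $\dfk=\gcd(d,\nfk)$. Every prime factor of $\dfk$ divides $\nfk$ exactly once. Hence $\dfk$ is square-free and prime to $\nfk/\dfk$, and $d$ is prime to $c\nfk/\dfk$. Choose $a,b\in A$ with $ad-bc\nfk/\dfk=1$, and set
$$g=\begin{pmatrix}a\dfk&b\\c\nfk&d\end{pmatrix},\qquad
W=\dfk\,g^{-1}=\begin{pmatrix}d&-b\\-c\nfk&a\dfk\end{pmatrix}.$$
Both matrices have determinant $\dfk$. The line $g\Lambda$ lies in the support of the harmonic cochain $f'(e):=f(We)$. By \eqref{eq: AL},
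$$f'(e(r,u))=\pm\sum_{\deg s<\deg\dfk}f\big(e(r+\deg\dfk,\,(u+s)/\dfk)\big),$$
so $f'$ vanishes to depth $R-\deg\dfk$. Lemma~\ref{lem: line} now gives $g\alpha,g\beta\in K_\infty$ and $|g\alpha-g\beta|\leq|\dfk|\,q^{-R}$. But \eqref{eq: mobius} and \eqref{eq: small} give $|g\alpha-g\beta|>|\dfk|\,q^{-R}$.
\end{proof}

\end{document}
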